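\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\Knull}{\mathcal{K}_{(o)}^n}
\newcommand{\Ksn}{\mathcal{K}_{e}^n}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\dcura}{\widetilde{\mathrm{C}}}
\newcommand{\rat}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dint}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title[Subspace concentration for dual curvature measures]{A short proof of
subspace concentration bounds for dual curvature measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

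\begin{abstract}
Eller and Henk bounded the mass that a dual curvature measure of a convex
body $K$ with $\gamma(-K)\subseteq K$ can give to a subspace $L$. We prove
their bounds by comparing $K$ with $K+\varepsilon(K\cap L^\perp)$. Apart from
elementary integration, the only tool is the Brunn--Minkowski inequality. The
argument also removes the restriction $q>\dim L+1$ and covers the endpoint
$q=n+1$.
\end{abstract}
\maketitle

\section{Introduction}

We work in $\R^n$, $n\geq 2$, with inner product $\ip{\cdot}{\cdot}$,
Euclidean norm $|\cdot|$, unit ball $B_n$ and unit sphere $\sph$, and we write
$\haus^m$ for $m$-dimensional Hausdorff measure. The class $\Knull$ consists of
the compact convex sets having the origin as an interior point, and $\Ksn$ of
those $K\in\Knull$ with $K=-K$. A linear subspace $L$ is proper if
$1\leq\dim L\leq n-1$.

Huang, Lutwak, Yang and Zhang \cite{HLYZ} introduced dual curvature measures
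as the analogues, in the dual Brunn--Minkowski theory, of the classical
curvature measures. Let $\rho_K(u)=\max\{\rho>0:\rho u\in K\}$ be the radial
function of $K\in\Knull$. For a Borel set $\eta\subseteq\sph$, collect in
$\alpha_K^*(\eta)$ the directions $u\in\sph$ for which some vector of $\eta$
is an outer normal of $K$ at $\rho_K(u)u$. The $q$-th dual curvature measure of
$K$ is
\begin{equation}\label{eq:def}
  \dcura_{K,q}(\eta)=\frac1n\int_{\alpha_K^*(\eta)}\rho_K(u)^q\dint\haus^{n-1}(u).
\end{equation}
The \emph{dual Minkowski problem} asks which measures $\mu$ on $\sph$ arise in
this way. For $q>0$ the known obstructions involve the ratios
\[
  \rat(\mu,L)=\frac{\mu(\sph\cap L)}{\mu(\sph)},
\]
where $L$ is a proper subspace. For even measures and $0<q<n$, the papers
\cite{BHP,BLYZZ,HLYZ,Zhao} together give a full answer.

\begin{known}[\cite{BLYZZ}]\label{thm:A}
Let $0<q<n$. The measures $\dcura_{K,q}$ with $K\in\Ksn$ are exactly the
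non-zero finite even Borel measures $\mu$ on $\sph$ such that
$\rat(\mu,L)<\min\{\dim L/q,1\}$ for every proper subspace $L$.
\end{known}

For $q=n$, \eqref{eq:def} is the cone volume measure. Here the bound
$\dim L/n$, together with a condition on the equality case, characterizes the
even measures \cite{BLYZ}. It remains necessary for centered bodies, that is,
bodies with centroid at the origin \cite{BH,HL}. For large $q$, Henk and
Pollehn found the following sharp bound.

\begin{known}[{\cite[Theorem 1.7]{HP}}]\label{thm:B}
If $q\geq n+1$ and $K\in\Ksn$, then $\rat(\dcura_{K,q},L)<(\dim L+q-n)/q$ for
every proper subspace $L$.
\end{known}

Eller and Henk replaced symmetry by a quantitative hypothesis, which every
$K\in\Knull$ satisfies for some $\gamma$.

\begin{known}[{\cite[Theorem 1.1]{EH}}]\label{thm:C}
Suppose that $K\in\Knull$ and $\gamma(-K)\subseteq K$, where $\gamma\in(0,1]$.
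For a proper subspace $L$ of dimension $k$ and $q>k+1$,
\[
  \rat(\dcura_{K,q},L)\leq
  \begin{cases}
    \dfrac1q\Bigl(k+\dfrac{1-\gamma}{1+\gamma}(q-k)\Bigr) & \text{if } q\leq n,\\[2ex]
    \dfrac1q\Bigl(k+q-n+\dfrac{1-\gamma}{1+\gamma}(n-k)\Bigr) & \text{if } q>n+1.
  \end{cases}
\]
\end{known}

Their proof establishes Lipschitz and integrability properties of the section
function $x\mapsto\int_{K\cap(x+L^\perp)}|z|^{q-n}\dint\haus^{n-k}(z)$, applies
a divergence theorem for non-smooth vector fields, and estimates the resulting
gradient term by integral inequalities from \cite{BHP,HP}. The argument of
\cite{BHP} for symmetric bodies, adapted to other symmetry groups by Shan
\cite{Shan}, avoids the divergence theorem. It describes the cone over
$\alpha_K^*(\sph\cap L)$ fiber by fiber and computes in polar coordinates in
$L$. In the range $q\geq n+1$, both Theorem~\ref{thm:B} and
Theorem~\ref{thm:C} depend on the moment inequality \cite[Theorem 1.9]{HP}. It
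is proved there by writing $|z|^p$ as an average of the functions
$|\ip{z}{\theta}|^p$, following the Kneser--S\"uss proof of the
Brunn--Minkowski inequality for each $\theta$, and applying Karamata's
inequality.

The purpose of this note is to prove Theorem~\ref{thm:C} without any of these
steps. We obtain it in the following form.

\begin{theo}\label{thm:main}
Suppose that $K\in\Knull$ and $\gamma(-K)\subseteq K$, where $\gamma\in(0,1]$.
Let $L$ be a proper subspace, and let $\dim L<q\leq n$ or $q\geq n+1$. Then
\begin{equation}\label{eq:main}
  \rat(\dcura_{K,q},L)\leq
  1-\frac{2\gamma}{1+\gamma}\cdot\frac{\min\{q,n\}-\dim L}{q}.
\end{equation}
\end{theo}

Since $\frac{2\gamma}{1+\gamma}=1-\frac{1-\gamma}{1+\gamma}$, the right-hand
side of \eqref{eq:main} equals the bound of Theorem~\ref{thm:C} in both
ranges. The hypothesis $q>\dim L+1$ has become $q>\dim L$, as Eller and Henk
expected, and $q=n+1$ is now allowed. A centered body satisfies
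$-K\subseteq nK$ (see \cite{Hammer}), so the choice $\gamma=1/n$ gives
\cite[Corollary 1.2]{EH} in the same larger range.

\begin{corollary}
If $K\in\Knull$ is centered and $L$, $q$ are as in Theorem~\ref{thm:main}, then
\[
  \rat(\dcura_{K,q},L)\leq 1-\frac{2}{n+1}\cdot\frac{\min\{q,n\}-\dim L}{q}.
\]
\end{corollary}

The idea is to enlarge $K$ to $K+\varepsilon(K\cap L^\perp)$. The supporting
hyperplanes with normals in $L$ do not move, so only the mass of
$\dcura_{K,q}$ outside $L$ can account for the growth of the total mass. This
observation is an elementary one-sided substitute for the variational formula
of \cite{HLYZ}. On the other hand, every section of $K$ parallel to $L^\perp$
grows by a definite amount, which the next inequality measures.

\begin{theo}\label{thm:section}
Let $A$ be a non-empty compact subset of an $m$-dimensional affine subspace of
$\R^n$, $m\geq1$. For $b>0$ put $A_b=(1+b)A-bA$. If $p\leq0$ or $p\geq1$, then
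\begin{equation}\label{eq:section}
  \int_{A_b}|z|^p\dint\haus^m(z)\geq
  (1+2b)^{m+\min\{p,0\}}\int_A|z|^p\dint\haus^m(z).
\end{equation}
\end{theo}

For convex $A$ this statement is known. Up to scaling, it is
\cite[Lemma 3.1]{BHP} for $p\leq0$ and \cite[Corollary 1.10]{HP} for $p\geq1$.
We prove both cases at once. For $p\leq0$ the argument is in essence that of
\cite{BHP}, which goes back to Anderson \cite{Anderson}. For $p\geq1$ we apply
the Brunn--Minkowski inequality to the outermost and the innermost part of $A$,
chosen to have the same volume. Matching level sets by their volume is a
classical device (see \cite{HM} and \cite[Section 7.1]{Schneider}), and it is
used for half-spaces in \cite{HP}. To our knowledge, this pairing of the two
parts of $A$ and the comparison of $K$ with $K+\varepsilon(K\cap L^\perp)$ have
not been used for these inequalities before.

Section~\ref{sec:prelim} recalls the two standard facts we need.
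Theorem~\ref{thm:section} is proved in Section~\ref{sec:section}, and
Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Preliminaries and Notation}\label{sec:prelim}

Our general reference for convex bodies is \cite{Schneider}. We write $K|L$ for
the orthogonal projection of $K$ onto $L$, and $L^\perp$ for the orthogonal
complement of $L$. Linear combinations of sets are taken pointwise, so that
$\alpha X-\beta Y=\{\alpha x-\beta y:x\in X,\ y\in Y\}$. Integrals of
non-negative functions may be infinite, and $|z|^0=1$ for all $z$.

The Brunn--Minkowski inequality (see \cite[Theorem 4.1]{Gardner}) states that
non-empty compact sets $X,Y\subset\R^m$, convex or not, satisfy
\[
  \haus^m(X+Y)^{1/m}\geq\haus^m(X)^{1/m}+\haus^m(Y)^{1/m}.
\]
Hence, if $X$ and $Y$ are compact subsets of one $m$-dimensional affine
subspace, each of measure at least $s>0$, then for $b>0$
\begin{equation}\label{eq:BM}
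  \haus^m\bigl((1+b)X-bY\bigr)\geq(1+2b)^m s.
\end{equation}

Every boundary point of $K\in\Knull$ has an outer normal, so
$\alpha_K^*(\sph)=\sph$. For $q>0$, polar coordinates therefore give
\begin{equation}\label{eq:total}
  \dcura_{K,q}(\sph)=\frac1n\int_{\sph}\rho_K(u)^q\dint\haus^{n-1}(u)
  =\frac qn\int_K|z|^{q-n}\dint\haus^n(z).
\end{equation}

\section{Proof of Theorem \ref{thm:section}}\label{sec:section}

We may assume that $v=\haus^m(A)>0$. For $s\in(0,v)$ let
\[
  r(s)=\min\{t\geq0:\haus^m(A\cap tB_n)\geq s\}.
\]
The function $r$ is positive, bounded and non-decreasing, and $r(s)\leq t$ if
and only if $s\leq\haus^m(A\cap tB_n)$. Thus $r$ on $(0,v)$ has the same
distribution as $|\cdot|$ on $A$. Consequently
\begin{equation}\label{eq:rearr}
  \int_0^v r(s)^p\dint s=\int_A|z|^p\dint\haus^m(z),
\end{equation}
and each of the compact sets
\[
  X_s=\{x\in A:|x|\geq r(v-s)\},\qquad Y_s=\{y\in A:|y|\leq r(s)\}
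\]
has measure at least $s$. From them we form a set $Z_s\subseteq A_b$ on which
$|z|^p$ is bounded from below.

\smallskip
\emph{The range $p\leq0$.} Let $Z_s=(1+b)Y_s-bY_s$. Every $z\in Z_s$ satisfies
$|z|\leq(1+2b)r(s)$, and so
\[
  |z|^p\geq c(s):=(1+2b)^p\,r(s)^p.
\]

\emph{The range $p\geq1$.} Let $Z_s=(1+b)X_s-bY_s$. If $z=(1+b)x-by$ with
$x\in X_s$ and $y\in Y_s$, then $x=\frac{1}{1+b}z+\frac{b}{1+b}y$. The
convexity of $|\cdot|^p$ gives
\[
  |z|^p\geq(1+b)|x|^p-b|y|^p\geq c(s):=(1+b)\,r(v-s)^p-b\,r(s)^p.
\]

In both ranges $\haus^m(Z_s)\geq(1+2b)^m s$ by \eqref{eq:BM}, and
\eqref{eq:rearr} shows that
\begin{equation}\label{eq:intc}
  \int_0^v c(s)\dint s=(1+2b)^{\min\{p,0\}}\int_A|z|^p\dint\haus^m(z).
\end{equation}
Fix $t>0$. The set $\{z\in A_b:|z|^p>t\}$ contains $Z_s$ whenever $c(s)>t$.
Since the measure of a non-empty subset of $(0,v)$ is at most its supremum,
\[
  \haus^m\bigl(\{z\in A_b:|z|^p>t\}\bigr)\geq
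  (1+2b)^m\,\haus^1\bigl(\{s\in(0,v):c(s)>t\}\bigr).
\]
Integration over $t>0$ yields
\[
  \int_{A_b}|z|^p\dint\haus^m(z)\geq(1+2b)^m\int_0^v\max\{c(s),0\}\dint s
  \geq(1+2b)^m\int_0^v c(s)\dint s,
\]
and \eqref{eq:section} follows from \eqref{eq:intc}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Write $\rat=\rat(\dcura_{K,q},L)$ and $d=\min\{q,n\}-\dim L$. For
$\varepsilon>0$ let
\[
  M=K+\varepsilon(K\cap L^\perp)\in\Knull,\qquad
  b=\frac{\gamma}{1+\gamma}\,\varepsilon.
\]
We claim that
\begin{equation}\label{eq:sandwich}
  (1+2b)^d\;\leq\;\frac{\dcura_{M,q}(\sph)}{\dcura_{K,q}(\sph)}
  \;\leq\;\rat+(1+\varepsilon)^q(1-\rat).
\end{equation}

\emph{The upper bound.} By convexity $M\subseteq(1+\varepsilon)K$, so
$\rho_M\leq(1+\varepsilon)\rho_K$ on $\sph$. If $u\in\alpha_K^*(\sph\cap L)$,
then $K$ has a supporting half-space at $\rho_K(u)u$ with normal in $L$. This
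half-space is invariant under translations by $L^\perp$, so it contains $M$,
and it has the origin in its interior. Hence $\rho_M(u)\leq\rho_K(u)$. Split
the integral of $\rho_M^q$ in \eqref{eq:total} into the part over
$\alpha_K^*(\sph\cap L)$ and the rest. By \eqref{eq:def}, this gives the second
inequality in \eqref{eq:sandwich}.

\smallskip
\emph{The lower bound.} Let $x\in K|L$ and $A=K\cap(x+L^\perp)$. As in
\cite[Section 4]{EH}, for $y,y'\in A$ the point
\[
  w=\frac{\gamma}{1+\gamma}(y-y')
   =\frac{\gamma}{1+\gamma}\,y+\frac{1}{1+\gamma}(-\gamma y')
\]
lies in $K\cap L^\perp$, because $y-y'\in L^\perp$ and $-\gamma y'\in K$. Thus
$(1+b)y-by'=y+\varepsilon w\in M$, which shows that
$A_b\subseteq M\cap(x+L^\perp)$. Apply Theorem~\ref{thm:section} with
$m=n-\dim L$ and $p=q-n$. Since $m+\min\{p,0\}=d$, we get
\[
  \int_{M\cap(x+L^\perp)}|z|^{q-n}\dint\haus^m(z)\geq
  (1+2b)^d\int_{K\cap(x+L^\perp)}|z|^{q-n}\dint\haus^m(z).
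\]
Integrating over $x\in K|L$ and using Fubini's theorem and \eqref{eq:total}, we
obtain the first inequality in \eqref{eq:sandwich}.

\smallskip
It follows from \eqref{eq:sandwich} that, for all $\varepsilon>0$,
\[
  \Bigl(1+\frac{2\gamma}{1+\gamma}\,\varepsilon\Bigr)^d-1\leq
  \bigl((1+\varepsilon)^q-1\bigr)(1-\rat).
\]
Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives
$\frac{2\gamma}{1+\gamma}\,d\leq q(1-\rat)$, which is \eqref{eq:main}. \qed

\begin{rem}
Section~\ref{sec:section} uses only that $|\cdot|$ is a norm with unit ball
$B_n$. For an arbitrary norm $\|\cdot\|$, one may insert the weight
$\|u\|^{q-n}$ in \eqref{eq:def}, as in \cite{LYZ}. Then \eqref{eq:total} holds
with $\|z\|^{q-n}$ in the last integral, and the same proof gives
\eqref{eq:main} for the weighted measure. For symmetric $K$ and $q\leq n$ this
was noted in \cite{BHP}. For $q\geq n+1$, B\"or\"oczky, Mui and Zhang
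\cite{BMZ} extended the strict inequality of Theorem~\ref{thm:B} to norms whose
unit ball is a polar $L_{q-n}$ zonoid. The non-strict bound \eqref{eq:main}
needs no such assumption.
\end{rem}

\begin{rem}
Like Theorems~\ref{thm:B} and~\ref{thm:C}, our result does not cover
$n<q<n+1$. As observed in \cite{HP}, the inequality for sections fails in the
corresponding range $0<p<1$. For $A=[0,1]$ on a line through the origin,
\eqref{eq:section} would read $(1+b)^{p+1}+b^{p+1}\geq1+2b$, which is false for
small $b$.
\end{rem}

\end{document}
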